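\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bn}{\mathbf n}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\SO}{{\rm SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Base change for centers of parahoric Hecke algebras]
{Base change for centers of parahoric Hecke algebras\\
via weights and Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

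\begin{document}

\begin{abstract}
We give a short proof of Haines' base change fundamental lemma for central
elements of parahoric Hecke algebras. It covers every unramified $p$-adic
group, every parahoric subgroup, and all semi-simple elements. The Iwahori case
follows from Labesse's elementary functions and a trace formula on a finite
set. An algebraic statement then carries us to an arbitrary parahoric level. We
prove that statement by reducing generic affine Hecke algebras modulo the
primes which divide the degree of the field extension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an unramified connected reductive group over a $p$-adic field
$F$, the extension $E/F$ is unramified of degree $r$, and $\theta$ generates its
Galois group. We put $\wt G={\rm Res}_{E/F}G_E$ and write $\mathcal N$ for
Kottwitz' norm map \cite{Ko82}.

Suppose that $\delta\in G(E)$ has semi-simple norm, and let
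$G^\circ_{\delta\theta}$ be its connected twisted centralizer. For
$\phi\in C_c^\infty(G(E))$ one sets
\begin{align*}
{\rm TO}_{\delta\theta}(\phi)&=\int_{G^\circ_{\delta\theta}(F)\backslash G(E)}
\phi(g^{-1}\delta\theta(g))\,d\bar g,\\
\SO_{\delta\theta}(\phi)&=\sum_\eta e(G^\circ_{\delta_\eta\theta})\,
{\rm TO}_{\delta_\eta\theta}(\phi).
\end{align*}
The index $\eta$ runs over
$\ker[H^1(F,G^\circ_{\delta\theta})\to H^1(F,\wt G)]$, the element $\delta_\eta$
is the corresponding stable conjugate of $\delta$, and $e$ is the sign of
\cite{Ko83}. Collecting equal terms gives the definition in \cite[\S5.1]{H09}.
Inner forms always carry compatible Haar measures. The case $E=F$ defines
$\SO_\gamma(f)$.

\begin{defn}
We call $\phi\in C_c^\infty(G(E))$ and $f\in C_c^\infty(G(F))$ {\em associated}
if, for all semi-simple $\gamma\in G(F)$,
$$
\SO_\gamma(f)=\begin{cases}
\SO_{\delta\theta}(\phi)&\text{when }\gamma=\mathcal N\delta,\\
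0&\text{when $\gamma$ is not a norm.}\end{cases}
$$
\end{defn}

Let $J\subset G(F)$ be a parahoric subgroup and $J_E\subset G(E)$ its
counterpart, and give both volume $1$. Let $X_E$ be the cocharacter lattice of a
maximal $E$-split torus and $W_E$ the relative Weyl group. The Bernstein
isomorphism identifies the center $Z(\cH_J(G(E)))$ of the parahoric Hecke
algebra with $\CC[X_E]^{W_E}$. By definition, the {\em base change homomorphism}
$$
b:Z(\cH_J(G(E)))\longrightarrow Z(\cH_J(G(F)))
$$
is the map induced by $N=1+\theta+\dots+\theta^{r-1}:X_E\to X_F$. Our purpose is
to give a simpler proof of the main result of \cite{H09}.

\begin{theorem}[Haines]\label{main}
Every $\phi\in Z(\cH_J(G(E)))$ is associated with $b\phi$.
\end{theorem}

For hyperspecial $J$ this is the theorem of Clozel \cite{Cl90} and Labesse
\cite{Lab90}; we do not assume it. For an Iwahori subgroup, Haines later found
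an easier proof using Labesse's elementary functions \cite{H12}. That work has
been extended to other principal series blocks by Li \cite{Li} and to function
fields by Jiang \cite{Ji}. Over function fields there are also Feng's geometric
results for ${\rm GL}_n$ \cite{Fe17}, and Bartling and Ito \cite{BI} deduce the
strongly regular case from Theorem \ref{main}. To our knowledge \cite{H09} has
remained the only proof for general $G$ and $J$. Its introduction reports that
elementary functions did not seem to suffice at that level of generality.

\medskip

We show that they do suffice. A global argument converts the theorem into an
identity between a virtual twisted character $D_E$ of the Iwahori--Hecke algebra
of $G(E)$ and a virtual character $D_F$ of that of $G(F)$. Elementary functions
show that the {\em weights} of $D_E$ and $D_F$ correspond under the norm. We then
have to prove that $D_E$ and $D_F$ agree on the idempotent $e_J$. This is the new
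step (Proposition \ref{key}). Suppose for simplicity that $r$ is a prime $\ell$.
If we treat $q$ as a variable and reduce modulo $\ell$, then Tate cohomology and
the Frobenius twist turn $D_E$ and $D_F$ into virtual modules over one and the
same algebra. These have the same weights, and this forces them to be equal.

As a result we need no induction on the rank of $G$ and no parabolic descent of
orbital integrals. We also dispense with compact traces, Howe's conjecture,
Kazhdan's density theorem, the Schwartz space, and the Deligne--Kazhdan trace
formula. The proof is still global, but its trace formula computes the trace of
a finite matrix. The only case of the theorem that we use is Kottwitz' result on
the unit element of a spherical Hecke algebra \cite{Ko86b}, on which
\cite{Cl90,Lab90,H09} rely as well.

\medskip

Several of the ideas are borrowed. The global strategy is that of Clozel and
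Labesse, in the form that Hales \cite{Ha95} calls local data. Stabilizing by
means of one elliptic place goes back to Kottwitz \cite{Ko88}. Our reduction
steps are modelled on those of \cite{Cl90,H09}. Tate cohomology was brought to
bear on functoriality modulo $\ell$ by Treumann and Venkatesh \cite{TV}; see also
Feng \cite{Fe24} and Cotner \cite{Cot}. The homomorphism of generic Hecke
algebras in Lemma \ref{tate} is essentially Bonnaf\'e's \cite{Bon}. The sources
of the other lemmas are indicated where they occur.

\begin{Remark}
The temperedness argument of \cite[\S\S7, 9]{H09} (we refer to the arXiv version)
infers from Schwartz continuity on $Z(\cH_J)$ that certain parameters are
unitary. At Iwahori level the Steinberg character is Schwartz continuous and has
a non-unitary parameter. That step therefore seems to us to need a supplement
when $J$ is not hyperspecial. Nothing below depends on it.
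\end{Remark}

Section \ref{prelim} restates the theorem as an equality of measures, and section
\ref{reductions} reduces it to absolutely simple adjoint groups. Section
\ref{algebra} contains the algebra and section \ref{global} the global argument;
they are independent of each other. Section \ref{end} combines them.

\section{Hecke algebras and other preliminaries}\label{prelim}

\subsection{Notation}\label{notation}

Let $\varpi$ be a uniformizer of $F$ and $q$ the order of the residue field. Fix
opposite Borel subgroups $TU$ and $T\overline U$ over $F$. After conjugation,
$J$ contains the standard Iwahori subgroup $I$. We have
$X_E=T(E)/T(\OO_E)\subset X_*(T)$, and we put $\wt W_E=X_E\rtimes W_E$. Let $L$
be the length function of the {\em absolute} extended affine Weyl group, which
contains $\wt W_E$. All notation indexed by $E$ applies to any unramified
extension of $F$.

We regard elements of Hecke algebras as measures, and write $e_K$ for the Haar
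probability measure on a compact group $K$. We abbreviate $e_{J_E}$ to $e_J$. The
Iwahori--Hecke algebra $\cH_E$ of $G(E)$ has the basis $T_w$ ($w\in\wt W_E$),
where $T_w$ is the bi-invariant measure on $I_EwI_E$ of mass $q^{rL(w)}$. We
embed $\CC[X_E]$ in $\cH_E$ by means of Bernstein's elements $\Theta_\lambda$;
for dominant $\lambda$ one has $\Theta_\lambda=q^{-rL(\lambda)/2}T_\lambda$. The
center of $\cH_E$ is $\CC[X_E]^{W_E}$, and the Bernstein isomorphism is
$z\mapsto ze_J$. Thus Theorem \ref{main} concerns the pairs
$$
\phi=ze_J,\qquad b\phi=N(z)e_J\qquad(z\in\CC[X_E]^{W_E}).
$$

A {\em $\theta$-module} is a finite-dimensional $\cH_E$-module $V$ with a linear
automorphism $\theta$ such that $\theta h=\theta(h)\theta$ for $h\in\cH_E$. A
{\em virtual twisted character} is a finite complex linear combination of forms
$h\mapsto\tr(h\theta|V)$, where each $V$ is simple over $\cH_E$.

Let $V_\xi$ be the generalized eigenspace for a character $\xi$ of $X_E$. The
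{\em weights} of $V$ are the $\xi$ with $V_\xi\neq0$. The operator $\theta$
permutes the $V_\xi$. If $\theta\xi=\xi$, it preserves the filtration of $V_\xi$
by powers of the maximal ideal of $\xi$. Hence
\begin{equation}\label{exponential}
\tr(\Theta_\lambda\theta|V)=\sum_{\xi=\theta\xi}\tr(\theta|V_\xi)\,\xi(\lambda).
\end{equation}

\subsection{Stable orbital integrals as direct images}\label{direct}

In this subsection $k$ is a field of characteristic zero, $G$ is any connected
reductive $k$-group, and $k'/k$ is a cyclic \'etale algebra of degree $r$ with
generator $\theta$. The group $\wt G={\rm Res}_{k'/k}G$ acts by conjugation on
the coset $Y=\wt G\theta$. Let $\chi:G\to\fc=G/\!/G$ be the adjoint quotient, and
let $\fc^{\rm sr}$ be its strongly regular locus. The formula $\bn(y)=\chi(y^r)$
defines an invariant $k$-morphism $\bn:Y\to\fc$.

Suppose $k'=k_1^d$ and $\theta(x_1,\dots,x_d)=(x_2,\dots,x_d,\theta_1x_1)$. Then
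\begin{equation}\label{shapiro}
\bn\big((\delta_1,\dots,\delta_d)\theta\big)=\bn(\delta_1\cdots\delta_d\,\theta_1).
\end{equation}
Applying this over $\bar k$, we see that $\bn$ is smooth over $\fc^{\rm sr}$ and
that the fiber $Y_a$ over $a\in\fc^{\rm sr}(k)$ is a single geometric orbit. Its
stabilizers are canonically isomorphic to a $k$-torus $T_a$ which does not depend
on $k'$. If $a=\chi(\gamma)$ with $\gamma\in G(k)$, then $T_a=G_\gamma$.

Now let $k$ be $p$-adic, and give the maximal compact subgroup of $T_a(k)$ volume
$1$. We identify measures on $\wt G(k)$ and on $Y(k)$ through
$\delta\mapsto\delta\theta$. For a smooth compactly supported measure $\phi$, let
$\SO_a(\phi)$ be the sum of the orbital integrals ${\rm O}_y(\phi)$ over
$y\in Y_a(k)/\wt G(k)$. This is a locally constant function of
$a\in\fc^{\rm sr}(k)$, and it equals $\SO_{\delta\theta}(\phi)$ when
$a=\bn(\delta\theta)$. The Weyl integration formula reads
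\begin{equation}\label{weyl}
\bn_*\phi=\SO_a(\phi)\,da,
\end{equation}
where $da$ is a measure of full support on $\fc^{\rm sr}(k)$ {\em which is
independent of $k'$}. Indeed, the chart
$$
T_a(k)\backslash\wt G(k)\times T_a(k)\to Y(k),\qquad(g,t)\mapsto g^{-1}tyg
$$
has Jacobian $|r|^{\dim T_a}$ times the absolute value of the Weyl discriminant
of $t^ry^r$, and the substitution $t\mapsto t^r$ absorbs the first factor.

\begin{theorem}[Kottwitz \cite{Ko86b}]\label{unit}
If $k'/k$ is unramified and $G$ is reductive over $\OO_k$, then
$\bn_*e_{G(\OO_{k'})}=\chi_*e_{G(\OO_k)}$.
\end{theorem}

Kottwitz treats a field $k'$; the general case follows by (\ref{shapiro}).

\subsection{Elementary functions}

We return to the setting of \ref{notation}. The next lemma is Labesse's
computation \cite{Lab90} for Iwahori double cosets; compare \cite{H12}.

\begin{lemma}\label{elementary}
If $\lambda\in X_E$ is strictly dominant, then
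$\bn_*\Theta_\lambda=\chi_*\Theta_{N\lambda}$.
\end{lemma}

\begin{proof}
Put $x=\varpi^\lambda\theta$. The groups $U_i=x^i(I_E\cap U)x^{-i}$ and
$\overline U_j=x^{-j}(I_E\cap\overline U)x^j$ decrease to $1$ as $i,j\geq0$ grow.
Let $e_{ij}$ be the Haar probability measure on the group
$$
x^iI_Ex^{-i}\cap x^{-j}I_Ex^j=U_i\,T(\OO_E)\,\overline U_j.
$$
Write $\sim$ between measures with the same image under $\bn$. Factors may be
permuted cyclically, so
\begin{align*}
e_{ij}\,x&=e_{U_i}\,e_{i+1,j}\,x\ \sim\ e_{i+1,j}\,e_{U_{i+1}}\,x=e_{i+1,j}\,x,\\
e_{ij}\,x&=e_{i,j+1}\,x\,e_{\overline U_{j+1}}\ \sim\ e_{i,j+1}\,x.
\end{align*}
In the limit we get $e_{I_E}xe_{I_E}\sim e_{00}\,x\sim e_{T(\OO_E)}\,x$. The norm
maps $T(\OO_E)$ onto $T(\OO_F)$, and therefore
$$
\bn_*\Theta_\lambda=q^{rL(\lambda)/2}\,\chi_*\big(\varpi^{N\lambda}e_{T(\OO_F)}\big).
$$
Since $L(N\lambda)=rL(\lambda)$, the case $E=F$ of this formula gives the same
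value for $\chi_*\Theta_{N\lambda}$.
\end{proof}

\section{Reduction steps}\label{reductions}

\subsection{Singular elements}

The following lemma is essentially \cite[Prop.~7.2]{Cl90}. We recall the proof,
which uses the method of \cite[\S3]{Ko88}, to make clear that it needs no
hypothesis on $G_{\rm der}$.

\begin{lemma}\label{singular}
If $\bn_*\phi=\chi_*f$, then $\phi$ and $f$ are associated.
\end{lemma}

\begin{proof}
Let $\gamma\in G(F)$ be semi-simple and let $S$ be an elliptic maximal torus of
$G^\circ_\gamma$. Choose $Z\in{\rm Lie}\,S(F)$ which is regular in
${\rm Lie}\,G$. For large $j$ put $t_j=\exp(\varpi^{2j}Z)$ and
$a_j=\chi(t_j^r\gamma)$. Then $a_j$ is strongly regular, so
$\SO_{a_j}(\phi)=\SO_{a_j}(f)$ by (\ref{weyl}).

Suppose $\gamma=\mathcal N\delta$. Then $H=G^\circ_{\delta\theta}$ is an inner
form of $G^\circ_\gamma$, the torus $S$ transfers to $H$, and
$\bn(t_j\delta\theta)=a_j$. The terms of $\SO_{a_j}(\phi)$ are indexed by
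$\ker[H^1(F,S)\to H^1(F,\wt G)]$. We use two standard facts. In each, the
constant is non-zero and is the same for all inner forms of $G^\circ_\gamma$.
\begin{enumerate}
\item[(i)] By Harish-Chandra's descent to the centralizer and the homogeneity of
Shalika germs, each term is a polynomial in $q^j$ for large $j$. If its index has
image $\eta$ in $H^1(F,H)$, its constant term is
$C\,e(G^\circ_{\delta_\eta\theta})\,{\rm TO}_{\delta_\eta\theta}(\phi)$, with $C$
independent of $Z$. This is Rogawski's formula for the germ of the identity
\cite{Ro}, combined with \cite[Thm.~1]{Ko88}.
\item[(ii)] The map $H^1(F,S)\to H^1(F,H)$ is onto, and its fibers have a common
cardinality $C'$ \cite[1.2, 10.2]{Ko86a}.
\end{enumerate}
Thus $\SO_{a_j}(\phi)$ has constant term $CC'\,\SO_{\delta\theta}(\phi)$. The same
argument for $E=F$, with $rZ$ in place of $Z$, shows that $\SO_{a_j}(f)$ has
constant term $CC'\,\SO_\gamma(f)$. The required equality follows.

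If $y\in Y_{a_j}(F)$, then $y$ has stabilizer $S$, and $t_j^{-1}y$ has norm
$\gamma$. So when $\gamma$ is not a norm, $Y_{a_j}(F)$ is empty. In that case
$\SO_{a_j}(f)=0$ for large $j$, and hence $\SO_\gamma(f)=0$.
\end{proof}

It is therefore enough to prove that
\begin{equation}\label{goal}
\bn_*(ze_J)=\chi_*(N(z)e_J)\qquad\text{for all }z\in\CC[X_E]^{W_E}.
\end{equation}

\subsection{Changing the group}

\begin{lemma}\label{simple}
If {\rm(\ref{goal})} holds for absolutely simple adjoint groups over all $p$-adic
fields, then it holds in general.
\end{lemma}

\begin{proof}
Put $\phi=ze_J$, and write $\mu_E$ and $\mu_F$ for the two sides of (\ref{goal}).
We use Lang's theorem freely, along with its consequence that the $\OO_E$-points
of an unramified torus are cohomologically trivial for ${\rm Gal}(E/F)$.

\smallskip
(1) {\em Adjoint groups.} The statement is compatible with products, so let
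$G={\rm Res}_{F_1/F}G_1$ with $G_1$ absolutely simple. Write
$E\otimes_FF_1=E_1^d$. We may take $z=z_1\otimes\dots\otimes z_d$. By
(\ref{shapiro}), the identity (\ref{goal}) is then the same as the one for $G_1$,
the extension $E_1/F_1$, and the element $z_1\cdots z_d$.

\smallskip
(2) {\em Groups whose center $Z$ is a torus.} The map $G\to G_{\rm ad}$ is
surjective on parahoric subgroups. Direct image along it therefore takes $T_w$,
$\Theta_\lambda$ and $e_J$ to their counterparts for $G_{\rm ad}$. By (1), $\mu_E$
and $\mu_F$ have the same image in $\fc_{\rm ad}(F)$. Both are invariant under the
compact group $Z(\OO_F)=N(Z(\OO_E))$.

We may assume that $z$ is the sum over an orbit $W_E\lambda$. Both measures are
then carried by the set of $a\in\fc(F)$ which lie over $\fc_{\rm ad}^{\rm sr}$ and
satisfy ${\rm val}\,\psi(a)=\langle\psi,N\lambda\rangle$ for all
$\psi\in X^*(G)$. Over $\fc^{\rm sr}_{\rm ad}$ the map $\fc\to\fc_{\rm ad}$ is a
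$Z$-torsor, so its non-empty fibers on this set are single $Z(\OO_F)$-orbits.
Hence $\mu_E=\mu_F$.

\smallskip
(3) {\em Arbitrary groups.} Embed $G$ in $G'=(G\times T)/Z(G)$, whose center is a
torus. Let $T'\supset T$ be its maximal torus and put $D=G'/G=T'/T$. We have
$\fc\subset\fc'$. The measure $\phi$ commutes with $T'(\OO_E)$, and the measure on
$G'(E)$ attached to $z$ is $e_{T'(\OO_E)}\phi$.

For $t\in T'(\OO_E)$, let $d\in D(\OO_F)$ be the image of $Nt$. The measure
$\bn_*(t\phi)$ is carried by the fiber of $\fc'\to D$ over $d$. The map
$t\mapsto d$ is onto, with kernel $T(\OO_E)\cdot(1-\theta)T'(\OO_E)$. The first
factor fixes $t\phi$, and the second changes it by a $\theta$-conjugation. So
$\bn_*(t\phi)$ depends only on $d$; call it $\mu_E(d)$. It is weakly continuous in
$d$, and $\mu_E(1)=\mu_E$. Define $\mu_F(d)$ in the same way. Step (2) for $G'$
says that
$$
\int_{D(\OO_F)}\mu_E(d)=\int_{D(\OO_F)}\mu_F(d).
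$$
Restrict both sides to the preimage of a neighborhood of $d=1$, divide by its
volume, and let it shrink. This gives $\mu_E=\mu_F$.
\end{proof}

{\em From now on $G$ is adjoint and absolutely simple.}

\section{Weights and parahoric invariants}\label{algebra}

\subsection{The comparison statement}

This section is devoted to the following result.

\begin{prop}\label{key}
Let $F\subset E'\subset E''\subset E$, where $n=[E'':E']$ is a power of a prime
$\ell$. Assume that $\theta$ acts trivially on $\wt W_{E'}$ and that $\theta^\ell$
acts trivially on $\wt W_{E''}$. Let $D'$ and $D''$ be virtual twisted characters
of $\cH_{E'}$ and $\cH_{E''}$ such that
$$
D''(\Theta_\lambda)=D'(\Theta_{n\lambda})\qquad\text{for all }\lambda\in X_F.
$$
Then $D''(e_J)=D'(e_J)$.
\end{prop}

\subsection{Generic Hecke algebras}

For a commutative ring $R$ and $u\in R^\times$, let $\bH_E(R,u)$ be the
$R$-algebra with basis $T_w$ ($w\in\wt W_E$) and relations
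\begin{align*}
T_wT_{w'}&=T_{ww'}&&\text{if }L(ww')=L(w)+L(w'),\\
(T_s+1)(T_s-u^{2L(s)})&=0&&\text{for simple reflections }s\in\wt W_E.
\end{align*}
Thus $\cH_E=\bH_E(\CC,q^{r/2})$. The elements $\Theta_\lambda$ and the notion of a
$\theta$-module make sense in this generality. So does
$e_J=\sum T_w/\sum u^{2L(w)}$, when the denominator is invertible; the sums run
over the finite subgroup of $\wt W_E$ attached to $J_E$.

Since $G$ is adjoint, the sums of the Galois orbits of fundamental coweights form
a basis $(\lambda_s)$ of $X_E$, indexed by the simple reflections $s\in W_E$. The
elements $\beta_s=\lambda_s-s\lambda_s$ are the simple roots of a root system with
Weyl group $W_E$ and {\em weight lattice} $X_E$. Put
$$
n_s=u^{2L(s)}-\Theta_{-\beta_s},
$$
unless $s$ comes from two adjacent nodes of a diagram of type $A_{2m}$, in which
case put $n_s=(u^4-\Theta_{-\beta_s/2})(u^2+\Theta_{-\beta_s/2})$.

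The Bernstein presentation \cite[\S3 and 5.2]{Lu89} says that
$\bH_E(R,u)=\bigoplus_{w\in W_E}T_w\,R[X_E]$, and that for a field $k$ there is an
embedding $\bH_E(k,u)\subset k(X_E)\rtimes W_E$ under which
\begin{equation}\label{bernstein}
T_s+1=\partial_s\,n_s,\qquad\text{where }\
\partial_s=(1+s)(1-\Theta_{-\beta_s})^{-1}.
\end{equation}
These formulas have integer coefficients and are triangular, so they are valid in
every characteristic. Note that $\partial_s$ is the Demazure operator. In
particular $\bH_E(k,u)$ acts faithfully on $k[X_E]$.

\subsection{Independence of formal characters}

For a finite-dimensional $\bH_F(k,u)$-module $V$, with $k$ algebraically closed,
let $\ch V$ be the formal sum $\sum_\xi\dim(V_\xi)\,[\xi]$ with complex
coefficients. Over $k=\CC$ the next lemma goes back to Evens and Mirkovi\'c
\cite{EM}; see \cite{BC}, \cite{Ma}, and the work of Antor and Okada cited in
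\cite{Ma}. We adapt the Langlands classification argument of these papers to an
arbitrary field.

\begin{lemma}\label{independence}
Let $k$ be algebraically closed, and suppose that $u\in k^\times$ is not a root of
unity. Then the formal characters of the simple $\bH_F(k,u)$-modules are linearly
independent.
\end{lemma}

\begin{proof}
Write $X=X_F$. For a set $P$ of simple reflections of $W_F$, let $\bH_P$ be the
subalgebra generated by $k[X]$ and the $T_s$ with $s\in P$. We prove the assertion
for $\bH_P$ by induction on $P$. Suppose that $\sum c_i\ch V_i=0$, where the $V_i$
are distinct simple modules and all $c_i\neq0$.

Choose a homomorphism $\log:k^\times\to\mathbb R$ with $\log u\neq0$. Let
$\mathfrak a$ be the real span of the $\beta_s$ ($s\in P$), with an invariant inner
product and closed dominant chamber $\mathfrak a^+$. For a character $\xi$ of $X$,
let $\nu_\xi\in\mathfrak a$ represent the linear form $\log\xi$ on $\mathfrak a$.

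\smallskip
{\em Case 1: some weight of some $V_i$ has $\nu_\xi\neq0$.} Let $\kappa>0$ be the
maximum of $\langle\nu_\xi,x\rangle$, where $\xi$ runs over the weights of all the
$V_i$ and $x$ runs over the unit vectors in $\mathfrak a^+\cup-\mathfrak a^+$. Fix
a vector $x\in\epsilon\mathfrak a^+$ ($\epsilon=\pm1$) at which it is attained. Put
$Q=\{s\in P:sx=x\}$, a proper subset of $P$. For an $\bH_P$-module $V$, let $V^x$
be the sum of the $V_\xi$ with $\langle\nu_\xi,x\rangle=\kappa$. Then
$V\mapsto V^x$ is an exact functor to $\bH_Q$-modules. We claim that a non-zero
$V_i^x$ is simple and determines $V_i$. The relation $\sum c_i\ch V_i^x=0$ will
then contradict the induction hypothesis.

Let $M\subset V_i^x$ be a simple submodule and $\xi$ a weight of $M$. For
$y\in\epsilon\mathfrak a^+$ and $t\geq0$ we have
$\langle\nu_\xi,x+ty\rangle\leq\kappa|x+ty|$, with equality at $t=0$.
Differentiating, we find that $\kappa x-\nu_\xi$ is non-negative on
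$\epsilon\mathfrak a^+$. It is also orthogonal to $x$, so
$$
\nu_\xi=\kappa x-\epsilon\sum_{s\in Q}m_s\beta_s\qquad\text{with }m_s\geq0.
$$
If $w\in W_P\setminus\{1\}$ has minimal length in $wW_Q$, then $wx\neq x$ and
$w\beta_s>0$ for $s\in Q$. Hence $\langle w\nu_\xi,x\rangle<\kappa$. These $w\xi$
are the weights of ${\rm Ind}(M)/M$, where ${\rm Ind}(M)=\bH_P\otimes_{\bH_Q}M$.
Therefore ${\rm Ind}(M)^x=M$. It follows that the functor kills every proper
submodule of ${\rm Ind}(M)$, so ${\rm Ind}(M)$ has a unique simple quotient. That
quotient is $V_i$, and $V_i^x=M$. This proves the claim.

\smallskip
{\em Case 2: all weights have $\nu_\xi=0$.} Modules with different central
characters have disjoint sets of weights. So it suffices to show that $V_i$ is
determined by its annihilator $\mathfrak m$ in $Z=k[X]^{W_P}$. The characters of
$X$ above $\mathfrak m$ form one $W_P$-orbit, on which $\nu_\xi=0$. Since
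$\log u\neq0$, no $n_s$ with $s\in P$ vanishes on this orbit. By (\ref{bernstein}),
the localization $\bH_{P,\mathfrak m}$ contains the $\partial_s$. Hence it contains
the Demazure operator $\partial$ of the longest element of $W_P$, which is a
$Z$-linear projection $k[X]\to Z$.

Because $X$ is a weight lattice, $\mathbb Z[X]$ is free over $\mathbb Z[X]^{W_P}$
and the pairing $(f,g)\mapsto\partial(fg)$ is perfect (Pittie--Steinberg; see
\cite{St} and \cite[Prop.~1.6]{KL}). A pair of dual bases gives an identity of
operators $\sum f_j\,\partial\,g_j=1$. Thus $\bH_{P,\mathfrak m}$ is Morita
equivalent to $\partial\,\bH_{P,\mathfrak m}\,\partial\cong Z_{\mathfrak m}$. This
is a local ring, so there is only one simple module.
\end{proof}

\subsection{Deformation of the parameter}

We cannot apply Lemma \ref{independence} to the reduction of $q$ modulo $\ell$, so
we first make $q$ transcendental. The construction is a variant of Lusztig's
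completions \cite{Lu89} and Opdam's scaling maps \cite{Op}.

Let $\Gamma\subset\CC^\times$ be a finitely generated subgroup. Call a homomorphism
$\iota:\Gamma\to\CC^\times$ {\em generic} if it is the identity on the torsion
subgroup and takes a basis of a complement to algebraically independent numbers.

\begin{lemma}\label{deform}
Let $u>1$, and let $V$ be a $\theta$-module for $\bH_E(\CC,u)$ on which $\theta$
has finite order. Suppose that $\Gamma$ contains $-1$, $u$ and the values of the
weights of $V$, and let $\iota$ be generic. Then the space $V$, with the same
operator $\theta$, is a $\theta$-module for $\bH_E(\CC,\iota u)$ in such a way that
$V_\xi$ has weight $\iota\circ\xi$ and $\tr(e_J\theta|V)$ is unchanged.
\end{lemma}

\begin{proof}
Let $\Xi$ be the union of the $W_E$-orbits of the weights. Let
$\mathcal R=\prod_{\xi\in\Xi}\mathcal R_\xi$ be the completion of $\CC[X_E]$ along
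$\Xi$, and $\mathcal K$ its total ring of fractions. The completed Hecke algebra
$\widehat\bH=\bigoplus T_w\mathcal R\subset\mathcal K\rtimes W_E$ acts on $V$.

For the moment let $\iota$ be any homomorphism which is the identity on torsion.
Define $j:\CC[X_E]\to\mathcal R$ by
$$
j(\Theta_\lambda)=\Big(\frac{\iota(\xi(\lambda))}{\xi(\lambda)}\,
\Theta_\lambda\Big)_{\xi\in\Xi}.
$$
This map commutes with $W_E$ and $\theta$ and is injective in each factor. So it
extends to $j:\CC(X_E)\rtimes W_E\to\mathcal K\rtimes W_E$.

Up to sign, $n_s/(1-\Theta_{-\beta_s})$ is a product of binomials
$g-\Theta_\lambda$ with $g\in\Gamma$ and of their inverses. Changing $u$ to
$\iota u$ changes each $g$ to $\iota g$. Compare $j(\iota g-\Theta_\lambda)$ with
$g-\Theta_\lambda$ in $\mathcal R_\xi$. If $\xi(\lambda)=g$, they differ by the
factor $\iota g/g$. Otherwise both are units, provided that
$\iota(\xi(\lambda))\neq\iota g$. Under these finitely many conditions on $\iota$,
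formula (\ref{bernstein}) shows that $j$ sends the element $T_s+1$ of
$\bH_E(\CC,\iota u)$ into $(T_s+1)\mathcal R$. So $j$ maps $\bH_E(\CC,\iota u)$ to
$\widehat\bH$, and $V$ becomes a $\theta$-module with the stated weights.

The same conditions, together with the non-vanishing of the denominator of $e_J$,
define a Zariski open subset of a complex torus of homomorphisms $\iota$. This
connected set contains the inclusion and all generic $\iota$. On it
$\tr(e_J\theta|V)$ is continuous and is always a sum of roots of unity. Hence it is
constant.
\end{proof}

\subsection{Reduction modulo $\ell$}

For a $\theta$-module $V$ put
$$
\ch_\theta V=\sum_{\xi=\theta\xi}\tr(\theta|V_\xi)\,[\,\xi|_{X_F}].
$$
The coefficient of a character of $X_F$ is the trace of $\theta$ on the
corresponding generalized eigenspace of $X_F$.

Let $\OO$ be a complete discrete valuation ring of mixed characteristic $(0,\ell)$.
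Let $K$ be its fraction field and $k$ an algebraic closure of its residue field. We
assume that $K$ contains the subfield $\mathbb Q(\mu_\ell)$ of $\CC$. Let
$u\in\OO^\times$ have a reduction $\bar u$ which is transcendental over
$\mathbb F_\ell$.

\begin{lemma}\label{tate}
Let $V$ be a $\theta$-module for $\bH_E(K,u)$ whose weights take values in
$\OO^\times$. Assume that $\theta^\ell=1$ on $\wt W_E$ and on $V$. Then there is a
complex linear combination $\overline V$ of simple $\bH_F(k,\bar u)$-modules such
that $\ch\overline V$ is obtained from $\ch_\theta V$ by reducing each weight, and
$$
\dim e_J\overline V=\tr(e_J\theta|V).
$$
\end{lemma}

\begin{proof}
Put $\bH=\bH_E(\OO,u)$ and ${\rm Nm}=1+\theta+\dots+\theta^{\ell-1}$. We first
check that $T_w\mapsto T_w$ defines an algebra homomorphism
\begin{equation}\label{brauer}
\bH_F(\OO,u)\longrightarrow\bH^\theta/{\rm Nm}(\bH).
\end{equation}
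Only the quadratic relations need attention. For a finite $\theta$-stable subgroup
$W'\subset\wt W_E$ we have
\begin{equation}\label{orbits}
\sum_{w\in W'}T_w\equiv\sum_{w\in W'^{\,\theta}}T_w\pmod{{\rm Nm}(\bH)}.
\end{equation}
A simple reflection $s$ of $\wt W_F=\wt W_E^\theta$ is the longest element of the
group $W'$ generated by a $\theta$-orbit of simple reflections, and
$W'^{\,\theta}=\{1,s\}$. The left side of (\ref{orbits}) is killed by
$T_s-u^{2L(s)}$, and the right side is $T_s+1$. This is the quadratic relation. The
map (\ref{brauer}) takes $\Theta_\lambda$ to $\Theta_\lambda$. It also takes $e_J$
to $e_J$, by (\ref{orbits}) and the analogous congruence modulo $\ell$ between the
denominators, which are units.

The image of $\OO[X_E]$ in ${\rm End}(V)$ is finite over $\OO$, hence so is the
image of $\bH$. Thus $V$ contains a lattice $M$ stable under $\bH$ and $\theta$.
For $\zeta\in\mu_\ell$, let $\widehat H^0_\zeta(M)$ and $\widehat H^1_\zeta(M)$ be
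the Tate cohomology groups of $\mathbb Z/\ell$ acting on $M$ through
$\zeta^{-1}\theta$. They have finite length over $\OO$, and they are modules over
$\bH^\theta/{\rm Nm}(\bH)$. Using (\ref{brauer}), taking composition factors, and
extending scalars to $k$, we obtain classes $[\widehat H^i_\zeta(M)]$ in the
Grothendieck group of $\bH_F(k,\bar u)$. Let $m$ be the length of $\OO/\ell\OO$,
and set
$$
\overline V=\frac{\ell-1}{\ell m}\sum_{\zeta\in\mu_\ell}\zeta\,
\big([\widehat H^0_\zeta(M)]-[\widehat H^1_\zeta(M)]\big).
$$

The difference of the lengths of $\widehat H^0_\zeta(M)$ and
$\widehat H^1_\zeta(M)$ is a Herbrand quotient, written additively. It is additive
in $M$ and depends only on $M\otimes K$. For a lattice of rank one it is $m$ if
$\theta=\zeta$, and $-m/(\ell-1)$ otherwise. So in general it equals
$$
\frac m{\ell-1}\big(\ell\dim V^{\theta=\zeta}-\dim V\big).
$$
Since $\sum\zeta=0$, we get $\dim\overline V=\tr(\theta|V)$.

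If $\varepsilon\in\bH^\theta$ acts on $M$ as an idempotent, the same computation
for $\varepsilon M$ gives $\dim\varepsilon\overline V=\tr(\varepsilon\theta|V)$.
The choice $\varepsilon=e_J$ proves the second assertion. For the first, note that
the image of $\OO[X_F]$ in ${\rm End}(M)$ is a product of local rings, indexed by
the reductions of the weights of $X_F$. Take for $\varepsilon$ elements of
$\OO[X_F]$ which map to the corresponding idempotents.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Put $u=q^{[E':F]/2}$, so that $\cH_{E'}=\bH_F(\CC,u)$ and
$\cH_{E''}=\bH_{E''}(\CC,u^n)$. Let $V'$ and $V''$ be linear combinations of
$\theta$-modules which afford $D'$ and $D''$. By Schur's lemma we can rescale the
operators $\theta$ so that $\theta^\ell=1$ on every constituent. By
(\ref{exponential}) the hypothesis says:
\begin{equation}\label{power}
\ch_\theta V''\text{ is the image of }\ch_\theta V'\text{ under }
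[\xi]\mapsto[\xi^n].
\end{equation}

Apply Lemma \ref{deform} to all the constituents, with a single $\Gamma$ and a
single generic $\iota$. This preserves (\ref{power}) and the traces of
$e_J\theta$, and the parameters become $u_1=\iota u$ and $u_1^n$. The new modules
are defined over a finitely generated field containing $\iota(\Gamma)$ and
$\mu_\ell$. It is finite over a purely transcendental field
$\mathbb Q(t_1,\dots,t_d)$, where we may arrange that the $t_i$ include a basis of
$\iota(\Gamma)$ modulo torsion. Extend the $\ell$-adic Gauss valuation to this
field and complete it. We obtain a field $K$ as above, in which $\iota(\Gamma)$
consists of units and $\bar u_1$ is transcendental.

Lemma \ref{tate} now gives virtual modules $\overline V{}'$ over
$\bH_F(k,\bar u_1)$ and $\overline V{}''$ over $\bH_F(k,\bar u_1^{\,n})$. Twist
$\overline V{}'$ by the automorphism $x\mapsto x^n$ of $k$. The result is a virtual
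module over $\bH_F(k,\bar u_1^{\,n})$, and by (\ref{power}) it has the same formal
character as $\overline V{}''$. By Lemma \ref{independence} the two are equal.
Twisting does not change the rank of $e_J$, so
$$
D''(e_J)=\dim e_J\overline V{}''=\dim e_J\overline V{}'=D'(e_J).
$$
This proves the proposition. \qed

\section{The trace formula and construction of local data}\label{global}

\subsection{Local data}

We need local data for all the fields between $F$ and $E$ at once.

\begin{prop}\label{localdata}
Let $\gamma_0\in G(F)$ be strongly regular. Let $\omega_0\subset\fc^{\rm sr}(F)$ be
a neighborhood of $\chi(\gamma_0)$, contained in a compact set $C\subset\fc(F)$.
There is a function $m:\fc^{\rm sr}(F)\to\mathbb R$ with the following properties.
\begin{enumerate}
\item[(i)] Its support meets every compact subset of $\fc(F)$ in a finite set. It
meets $C$ in exactly one point, and that point lies in $\omega_0$.
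\item[(ii)] For each field $E'$ between $F$ and $E$, the linear form
$$
D_{E'}(h)=\sum_am(a)\,\SO_a(h)\qquad(h\in\cH_{E'})
$$
is a virtual twisted character.
\end{enumerate}
\end{prop}

\subsection{Galois cohomology}

We use the notation of \ref{direct}. A class $\eta\in H^1(k,\wt G)$ gives twisted
forms $\wt G^\eta$ and $Y^\eta$, with a map $\bn:Y^\eta\to\fc$. For
$a\in\fc^{\rm sr}(k)$ put
$$
\fD(a,k)=\coprod_{\eta\in H^1(k,\wt G)}Y^\eta_a(k)/\wt G^\eta(k).
$$
This is the set of isomorphism classes of $k$-points of $[Y_a/\wt G]$, a gerbe
banded by $T_a$. Let $o(a)\in H^2(k,T_a)$ be the class of this gerbe. Then
$\fD(a,k)$ is a torsor under $H^1(k,T_a)$ if $o(a)=0$, and is empty otherwise.
Summing over all $\eta$ will thus leave us only the cohomology of tori to deal
with.

\begin{lemma}\label{cohomology}
{\rm(a)} Let $k$ be $p$-adic and let $\gamma\in G(k)$ be strongly regular. If
$\psi(\gamma)$ is a norm from $k'$ for every $k$-rational character $\psi$ of
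$G_\gamma$, then $o(\chi(\gamma))=0$.

{\rm(b)} Let $S$ be a torus over a number field $k$ which is anisotropic at a
finite place $v_1$. Then $H^2(k,S)\to\bigoplus_vH^2(k_v,S)$ is injective, and
$H^1(k,S)\to\bigoplus_{v\neq v_1}H^1(k_v,S)$ is surjective.
\end{lemma}

\begin{proof}
We use local and global Tate--Nakayama duality \cite[Ch.~I]{Mi}.

(a) Let $S=G_\gamma$. The set $\{t\theta:t\in\wt S,\ Nt=\gamma\}$ is an
$\wt S$-orbit in $Y_{\chi(\gamma)}$ with the same stabilizer $S$, so it defines the
same gerbe. Its class is functorial in the pair $(S,\gamma)$. The class attached to
$(\mathbb G_m,\psi(\gamma))$ is zero, since that orbit has a rational point. By
local duality, a class in $H^2(k,S)$ which is killed by every $\psi$ is zero.

(b) Put $\Lambda=X^*(S)$. There is an exact sequence
\begin{multline*}
H^1(k,S)\to\bigoplus_vH^1(k_v,S)\to H^1(k,\Lambda)^\vee\\
\to H^2(k,S)\to\bigoplus_vH^2(k_v,S).
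\end{multline*}
Since $S$ is anisotropic over $k_{v_1}$, the groups $H^1(k,\Lambda)$ and
$H^1(k_{v_1},\Lambda)$ are the invariants of the two Galois groups in
$\Lambda\otimes\mathbb Q/\mathbb Z$. So the first injects into the second. Dually,
$H^1(k_{v_1},S)$ surjects onto $H^1(k,\Lambda)^\vee$. Both assertions follow.
\end{proof}

\subsection{The global set-up}

Choose a totally real field having $F$ as a completion. Approximate a polynomial
defining $E/F$ by a polynomial over this field which splits at all real places. Let
$\un E$ be its splitting field and $\un F$ a decomposition field. Then
$\un E/\un F$ is a cyclic extension of totally real fields, with a place $v_0$ at
which it becomes $E/F$. The fields $E'$ correspond to the intermediate fields
$\un E{}'$.

By a theorem of Borel and Harder \cite{BH}, the localizations of an absolutely
simple adjoint group of given type can be prescribed at finitely many places. So we
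may regard $G$ as a group over $\un F$ which is the given group at $v_0$ and is
compact at every real place.

Choose a finite set $\Sigma\not\ni v_0$ of finite places, containing some place
$v_1$, such that outside $\Sigma\cup\{v_0\}$ the extension $\un E/\un F$ is
unramified and $G$ has a reductive integral model. Choose a finite place
$v_2\notin\Sigma\cup\{v_0\}$ which splits completely in $\un E$. We claim that there
is a strongly regular $\gamma\in G(\un F)$ such that
\begin{itemize}
\item $\chi(\gamma)\in\omega_0$;
\item $\gamma$ is elliptic at each $v\in\Sigma$;
\item $\gamma$ lies in a compact subgroup at each finite
$v\notin\Sigma\cup\{v_0,v_2\}$.
\end{itemize}
Weak approximation holds for adjoint groups \cite[Ch.~7]{PR}, so some $\gamma_1$
satisfies the first two conditions, which are open. It is integral at almost all
places. At each remaining place, the coset $\gamma_1G_{\rm sc}(\un F_v)$ meets the
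stabilizer of an alcove, which is a compact open subgroup. The claim now follows
from strong approximation for $G_{\rm sc}$ away from $v_2$ (loc.~cit.).

At every finite $v\neq v_0$, and for every $\un E{}'$, the hypothesis of Lemma
\ref{cohomology}(a) holds for $\gamma$. Indeed, either there is no non-trivial
$\psi$, or $v$ splits completely, or $\psi(\gamma)$ is a unit and $v$ is unramified.
The hypothesis also holds for nearby elements of $G_\gamma(\un F_v)$. Enlarge
$\Sigma$ so that $\gamma$ is integral outside $\Sigma\cup\{v_0\}$. For $v\in\Sigma$
we can then choose a compact open neighborhood
$\omega_v\subset\fc^{\rm sr}(\un F_v)$ of $\chi(\gamma)$ such that
\begin{equation}\label{neutral}
\fD(a,\un F_v)\neq\emptyset\qquad
\text{for all $a\in\omega_v$ and all $\un E{}'$.}
\end{equation}
Let $\mathcal A$ be the set of $a\in\fc(\un F)$ which lie in $\omega_v$ for
$v\in\Sigma$ and in $\chi(G(\un F_v))$ for real $v$. For $a\in\mathcal A$ the torus
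$T_a$ is anisotropic at $v_1$. It is compact at the real places, where we give it
volume $1$.

\subsection{Proof of Proposition \ref{localdata}}

Fix $E'$, and form $\wt G$ and $Y$ using $\un E{}'/\un F$.

\smallskip
{\em Test measures.} Put $\Phi_{v_0}=h\in\cH_{E'}$. At the other places
$v\notin\Sigma$, let $\Phi_v$ be the Haar probability measure on $\wt G(\OO_v)$ if
$v$ is finite, and on $\wt G(\un F_v)$ if $v$ is real.

Let $\eta$ run over the classes in $H^1(\un F,\wt G)$ which are trivial outside
$\Sigma$ and for which $Y^\eta(\un F)\neq\emptyset$. There are finitely many, by the
theorem of Borel and Serre \cite{BS}. Identify $(\wt G^\eta,Y^\eta)$ with
$(\wt G,Y)$ over the adeles away from $\Sigma$. For $v\in\Sigma$ choose a smooth
compactly supported measure $\Phi^\eta_v$ on the part of $Y^\eta(\un F_v)$ above
$\omega_v$, whose integral over each orbit in that part is $1$. This is possible
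because those orbits form a finite covering of $\omega_v$, over which the charts of
\ref{direct} give local trivializations. Let $\Phi^\eta$ be the product of all the
local measures.

\smallskip
{\em The spectral side.} Pick $y_0\in Y^\eta(\un F)$. An element $y\in Y^\eta(\A)$
acts on functions on $\wt G^\eta(\un F)\backslash\wt G^\eta(\A)$ by
$(R(y)\varphi)(x)=\varphi(y_0^{-1}xy)$. Let $K^{v_0}$ be a compact open subgroup of
$\wt G^\eta(\A^{v_0})$ under which $\Phi^\eta$ is bi-invariant. Then $R(\Phi^\eta)$
takes values in the space $V$ of functions on the finite set
$$
\wt G^\eta(\un F)\backslash\wt G^\eta(\A)/I_{E'}K^{v_0}.
$$
On $V$ it has the form $hA$, where $A$ is independent of $h$ and
$Ah=\theta(h)A$. The $\cH_{E'}$-module $V$ is unitary, hence semi-simple. Only the
isotypic components $V_i\otimes M_i$ with $V_i$ a $\theta$-module contribute to the
trace, and on these $A=\theta\otimes A_i$ by Schur's lemma. Thus
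$$
D(h)=\sum_\eta\tr R(\Phi^\eta)
$$
is a virtual twisted character.

\smallskip
{\em The geometric side.} Integrating the kernels over the diagonal gives
\begin{equation}\label{geometric}
D(h)=\sum_{a\in\mathcal A}{\rm vol}\big(T_a(\un F)\backslash T_a(\A)\big)
\sum_{y\in\fD(a,\un F)}\ \prod_{v\notin\Sigma}{\rm O}_y(\Phi_v).
\end{equation}
Here we extend $y\mapsto{\rm O}_y(\Phi_v)$ by zero from
$Y_a(\un F_v)/\wt G(\un F_v)$ to $\fD(a,\un F_v)$.

Fix $a\in\mathcal A$. By Lang's theorem, for almost all $v$ the integral points of
$Y_a$ form a single $\wt G(\OO_v)$-orbit. For such $v$, the function
${\rm O}_y(\Phi_v)$ is $1$ on the class of this orbit and $0$ on all other classes.
Any element of $\fD(a,\un F)$ localizes to this class at almost all places. Let
$k(a)$ be the order of the finite group
$$
\ker\Big[H^1(\un F,T_a)\to\bigoplus_{v\notin\Sigma}H^1(\un F_v,T_a)\Big].
$$
We claim that the inner sum in (\ref{geometric}) equals
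$k(a)\prod_{v\notin\Sigma}\SO_a(\Phi_v)$. If $\fD(a,\un F_v)$ is empty for some
$v\notin\Sigma$, both quantities vanish. If not, then $o(a)$ is locally trivial
everywhere by (\ref{neutral}), and so it is trivial by Lemma \ref{cohomology}(b).
Hence $\fD(a,\un F)$ is a torsor under $H^1(\un F,T_a)$. By the same lemma it maps
onto the restricted product of the $\fD(a,\un F_v)$ for $v\notin\Sigma$, with fibers
of order $k(a)$. This proves the claim.

\smallskip
{\em Conclusion.} We have shown that $D(h)=\sum_am(a)\SO_a(h)$, where $m$ is
supported on $\mathcal A$ and is given there by
$$
m(a)=k(a)\,{\rm vol}\big(T_a(\un F)\backslash T_a(\A)\big)
\prod_{v\notin\Sigma\cup\{v_0\}}\SO_a(\Phi_v).
$$
No factor depends on $E'$. At the finite places this is Theorem \ref{unit}, and at
the real places the factor is $1$ by (\ref{shapiro}). This proves (ii).

Taking $E'=F$, we see that $m(\chi(\gamma))>0$. Away from $v_0$ the support of $m$
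lies in a compact subset of $\fc(\A^{v_0})$. Since $\fc(\un F)$ is closed and
discrete in $\fc(\A)$, the support meets each compact subset of $\fc(F)$ in a finite
set. Shrinking $\omega_{v_1}$ removes all of its points in $C$ other than
$\chi(\gamma)$. This proves (i). \qed

\section{Proof of the theorem for absolutely simple groups}\label{end}

By (\ref{weyl}) and Lemmas \ref{singular} and \ref{simple}, it remains to show that
\begin{equation}\label{last}
\SO_a(ze_J)=\SO_a(N(z)e_J)
\end{equation}
for $z\in\CC[X_E]^{W_E}$ and $a\in\fc^{\rm sr}(F)$. As $G$ is quasi-split, every
element of $G(E)$ has a norm in $G(F)$ \cite{Ko82}. So both sides vanish unless
$a=\chi(\gamma_0)$ with $\gamma_0\in G(F)$. In that case choose a compact
neighborhood $\omega_0$ of $a$ on which both sides are constant. Choose a compact
set $C$ containing $\omega_0$ and the images of the supports of $ze_J$ and
$N(z)e_J$. Let $D_{E'}$ be the forms given by Proposition \ref{localdata}. By part
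(i) of that proposition, (\ref{last}) is equivalent to
\begin{equation}\label{spectral}
D_E(ze_J)=D_F(N(z)e_J).
\end{equation}

For each intermediate field $E'$, Lemma \ref{elementary} gives
\begin{equation}\label{weights}
D_{E'}(\Theta_\lambda)=D_F(\Theta_{N_{E'/F}\lambda})
\end{equation}
when $\lambda\in X_{E'}$ is strictly dominant. By (\ref{exponential}), both sides
are finite linear combinations of characters of $X_{E'}$. The strictly dominant
elements form a semigroup which generates $X_{E'}$. By independence of characters,
(\ref{weights}) therefore holds for {\em all} $\lambda$. When $J=I$ this already
proves (\ref{spectral}).

For general $J$, put $D^z_{E'}(h)=D_{E'}(N_{E/E'}(z)\,h)$. The element
$N_{E/E'}(z)$ is central in $\cH_{E'}$, so $D^z_{E'}$ is again a virtual twisted
character. By (\ref{weights}) and the transitivity of norms,
\begin{equation}\label{system}
D^z_{E'}(\Theta_\lambda)=D^z_F(\Theta_{[E':F]\lambda})\qquad(\lambda\in X_F).
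\end{equation}

Frobenius acts on the Dynkin diagram of $G$ with order $d\in\{1,2,3\}$. Write
$r=r_1\cdots r_t$ as a product of powers of distinct primes. If $d$ is one of these
primes, put its power last. Let $E_i/F$ be the subextension of degree
$r_1\cdots r_i$. Then $\theta$ acts trivially on each $\wt W_{E_i}$, with one
possible exception: if $d>1$ divides $r$, it acts on $\wt W_{E_t}$ with order $d$.
In view of (\ref{system}), Proposition \ref{key} applies to every step
$E_{i-1}\subset E_i$. We obtain
$$
D^z_F(e_J)=D^z_{E_1}(e_J)=\dots=D^z_E(e_J).
$$
This is (\ref{spectral}), and Theorem \ref{main} follows. \qed

\end{document}
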